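\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\corr}{\operatorname{corr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Yule's ``nonsense correlation'' for arbitrary random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A century ago, Yule found that the empirical correlation $\rho_n$ of two independent random walks does not settle down to zero. The theory built on his observation assumes that the walks obey a functional limit theorem, usually with Wiener limits. We remove all assumptions on the step distributions. First, nonsense correlation always occurs: conditionally on neither walk being constant, the usual $t$-test fails to declare significance with probability at most $Cn^{-1/4}\log^3n$, uniformly over all pairs of step distributions. The exponent $1/4$ is optimal. Second, for a common step distribution, $\rho_n$ converges to the correlation of two independent Wiener processes if and only if the steps are centred and in the domain of attraction of the normal law. Third, every common step distribution other than the point mass at zero satisfies
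\[
\liminf_{n\to\infty}\,(\log\log n)^2(1-\rho_n)\le\frac{\pi^2}{2}\qquad\text{almost surely},
\]
with equality for centred steps of finite variance. For two different step distributions we prove that $\limsup|\rho_n|\ge\sqrt3/2$ almost surely, and this constant is also best possible.
\end{abstract}

\section{Introduction}

The title of Yule's paper \cite{yule} asks why we \emph{sometimes} get nonsense correlations between time series. His central example was the empirical correlation
\[
\rho_n=\frac{\sum_i(S_i-\bar S)(S_i'-\bar S')}{\sqrt{\sum_i(S_i-\bar S)^2}\,\sqrt{\sum_i(S'_i-\bar S')^2}}
\]
of $n$ consecutive values of two independent random walks. Granger and Newbold \cite{gn} showed by simulation that the regression $t$-test regularly finds such walks to be related. Phillips \cite{phillips} explained this: for centred steps of finite variance, $\rho_n$ converges weakly to the empirical correlation $\rho$ of two independent Wiener processes on $[0,1]$. We call the distribution of $\rho$ \emph{Yule's law}.

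Much is now known about this law. Its variance was computed in \cite{esw}. Ernst, Rogers and Zhou \cite{erz} computed its moments up to order 16 and approximated its density. Pillai \cite{pillai} has recently obtained the exact density and its behaviour at $\pm1$. Gaussian walks of finite length are treated in \cite{ehv}, and rank and nonlinear correlations in \cite{xz,zx}. Outside the Wiener setting, the $t$-ratio is known to diverge for walks with drift \cite{entorf} and for steps attracted to a stable law \cite{tsay}.

These results describe the correlation after a scaling limit has been assumed. A general random walk has no scaling limit, and so three basic questions remain.
\begin{enumerate}[(i)]
\item Can any choice of step distributions avoid nonsense correlation?
\item Exactly which step distributions lead to Yule's law?
\item How close to perfect does the correlation of one pair of paths come, if we keep observing them?
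\end{enumerate}
We answer (i) for all pairs of step distributions, (ii) for a common step distribution, and (iii) in both settings. Question (ii) is the analogue of the problem for Student's statistic that was settled by Gin\'e, G\"otze and Mason \cite{ggm}; see \cite{mason} for triangular arrays. Our answer to (iii) is a universal law of the iterated logarithm, in the sense of \cite{em}.

Some notation is needed. The walks have steps $\xi_i$ and $\xi_i'$, with laws $F$ and $F'$. Adding a constant to a walk does not affect $\rho_n$, so we take the observations to be $S_0=0,S_1,\dots,S_{n-1}$, and put
\[
x_n(t)=S_{\lfloor nt\rfloor},\qquad y_n(t)=S'_{\lfloor nt\rfloor},\qquad 0\le t<1 .
\]
For $f,g\in L^2[0,1]$ let
\[
\ip fg=\int_0^1fg-\int_0^1f\int_0^1g,\qquad \|f\|=\ip ff^{1/2},\qquad \corr(f,g)=\frac{\ip fg}{\|f\|\,\|g\|},
\]
with $\corr(f,g)=0$ if $f$ or $g$ is constant. Then $\rho_n=\corr(x_n,y_n)$ and $\rho=\corr(W,W')$, where $W,W'$ are independent Wiener processes. The law of $\rho$ is symmetric and has no atom at $0$, since $\ip W{W'}$ is a nondegenerate Gaussian given $W'$. We write $\ell(t)=t$ and $\ell_n(t)=\lfloor nt\rfloor/(n-1)$, so that $\|\ell_n-\ell\|_\infty\le1/n$. On non-constant functions we use the pseudometric
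\begin{equation}\label{eq:d}
d(f,g)=\left\|\frac f{\|f\|}-\frac g{\|g\|}\right\|=\sqrt{2(1-\corr(f,g))},\qquad d(f,g)\le\frac{2\|f-g\|}{\|f\|}.
\end{equation}
The letters $C,c$ denote positive constants that may change from line to line.

Three ideas take the place of the invariance principle. For (i) we condition on the unordered steps, which removes their distribution from the problem. For (ii) we show that a failure of the central limit theorem caused by large steps makes near-perfect correlation far more likely than it is for Wiener processes. For (iii) we show that, at every scale, a walk behaves like a single jump, a straight line or a Wiener process, and that the last case is the least favourable.

Our main results are as follows.
\begin{enumerate}
\item \emph{Nonsense correlation occurs for all random walks} (Theorem \ref{thm:always}). The bound holds in finite samples, has an absolute constant, and has the optimal exponent.
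\item \emph{Yule's law holds if and only if the central limit theorem does} (Theorem \ref{thm:iff}). This remains true when the common step distribution varies with $n$. In particular, Yule's law characterizes Brownian motion among L\'evy processes.
\item \emph{Two independent copies of any non-zero random walk are almost perfectly correlated infinitely often}, at a rate at least as fast as in the finite variance case (Theorem \ref{thm:lil}). For two different walks the sharp universal level is $\sqrt3/2$ (Theorem \ref{thm:two}).
\end{enumerate}

\section{Small steps and Wiener paths}

Let $\xi$ have law $F\ne\delta_0$, and let $\tau(u)=\max(-1,\min(u,1))$. Following Pruitt \cite{pruitt}, we describe $F$ at scale $a>0$ by
\[
p(a)=P(|\xi|>a),\quad Q(a)=E\tau(\xi/a)^2,\quad M(a)=|E\tau(\xi/a)|,\quad h=Q+M.
\]
Note that $p\le Q$. The function $h$ is positive and continuous, it tends to $0$ at infinity, and $\liminf_{a\downarrow0}h(a)\ge P(\xi\ne0)$. It therefore takes every value in $(0,P(\xi\neq0))$.

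\begin{lemma}\label{lem:trunc}
Suppose that $h(a)\le1/2$, and let $\xi^\circ$ have the law of $\xi$ given $|\xi|\le a$. Then, with all functions evaluated at $a$,
\[
a^2(Q-p)\le E(\xi^\circ)^2\le2a^2h,\qquad a(M-p)\le|E\xi^\circ|\le2a(M+p)\le 2ah .
\]
For all $a>0$ and $m\ge1$ we have $P(\max_{k\le m}|S_k|>a)\le9mh(a)$.
\end{lemma}

\begin{proof}
We have $E[\xi^2;|\xi|\le a]=a^2(Q-p)$, and $E[\xi;|\xi|\le a]$ is within $ap$ of $aE\tau(\xi/a)$. Dividing by $1-p\in[1/2,1]$ gives the first assertions. For the last, which is Pruitt's inequality, we may assume $mh\le1/4$. Some step exceeds $a$ in modulus with probability at most $mh$. Given that none does, the partial sums have means at most $a/2$ in modulus, and Kolmogorov's inequality gives the bound $8mh$.
\end{proof}

We shall use two further published results. The first is a special case of Sakhanenko's theorem \cite{sakh} (see \cite[Theorem 1]{zaitsev}). If $\eta_1,\dots,\eta_m$ are i.i.d.\ with mean $0$, variance $s^2$ and $|\eta_i|\le2a$, then they can be coupled with a Wiener process so that
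\begin{equation}\label{eq:sakh}
P\Big(\max_{k\le m}|\eta_1+\dots+\eta_k-sW(k)|>az\Big)\le(1+s\sqrt m/a)\,e^{-cz},\qquad z>0 .
\end{equation}
The second concerns the concentration function $\mathcal L(Z,z)=\sup_uP(|Z-u|\le z)$. If $Z_1,\dots,Z_m$ are i.i.d.\ and $\sigma^2=\sum\beta_i^2>0$, then by \cite[Corollary 1.4]{rv}
\begin{equation}\label{eq:rv}
\mathcal L\Big(\sum\beta_iZ_i,\;\sigma z\Big)\le C\,\mathcal L(Z_1,z).
\end{equation}
The constants in \eqref{eq:sakh} and \eqref{eq:rv} are absolute.

For a pair $(f,g)$, let $\lambda_1\ge\lambda_2\ge0$ be the square roots of the eigenvalues of its Gram matrix with respect to $\ip\cdot\cdot$. Since $1-\corr(f,g)^2=\lambda_1^2\lambda_2^2/(\|f\|^2\|g\|^2)$ and $2\|f\|\|g\|\le\lambda_1^2+\lambda_2^2$, we have
\begin{equation}\label{eq:ecc}
1-|\corr(f,g)|\ge\frac{2\lambda_2^2}{\lambda_1^2+\lambda_2^2}.
\end{equation}
The exponent in the next proposition is known, and \cite[Theorem 3]{pillai} gives exact asymptotics. We include a short proof of the form that we need.

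\begin{proposition}\label{prop:tail}
For the pair $(W,W')$, as $\eps\downarrow0$,
\begin{align}
P(\lambda_2\le\eps\lambda_1)&\le e^{-(\pi+o(1))/(2\eps)},\label{eq:t1}\\
P(d(W,W')\le\eps)&\le e^{-(\pi+o(1))/\eps},\label{eq:t2}\\
P(d(W,W')\le\eps,\ \|W\|\ge1,\ \|W'\|\ge1)&\ge e^{-(\pi+o(1))/\eps}.\label{eq:t3}
\end{align}
\end{proposition}

\begin{proof}
Recall that $\|W\|^2=\sum_{k\ge1}g_k^2/(k\pi)^2$ with $g_k$ i.i.d.\ standard normal, and that $\log P(\|W\|^2\le\delta)\sim-1/(8\delta)$ as $\delta\downarrow0$ \cite{ad}. Any fixed rotation $(U,V)$ of $(W,W')$ is again a pair of independent Wiener processes, a symmetry also exploited in \cite{erz,pillai}.

Fix $O(\eps^{-2})$ equally spaced rotations, so that one of them is always within angle $\eps^2$ of the principal axes. If $\lambda_2\le\eps\lambda_1$, that rotation satisfies $\|V\|\le\eps'\|U\|$ with $\eps'=\eps/(1-\eps)$. For a fixed rotation and $0<\theta<\pi$,
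\[
P(\|V\|\le\eps'\|U\|)\le Ee^{\theta^2\|U\|^2/2}\,Ee^{-(\theta/\eps')^2\|V\|^2/2}
=\Big(\frac{\theta}{\sin\theta}\cdot\frac{\theta/\eps'}{\sinh(\theta/\eps')}\Big)^{1/2}.
\]
A union bound, followed by $\theta\uparrow\pi$, proves \eqref{eq:t1}. Then \eqref{eq:t2} follows from \eqref{eq:d} and \eqref{eq:ecc}.

Now take $U=(W+W')/\sqrt2$ and $V=(W-W')/\sqrt2$. If $\|U\|>\|V\|$, then $\rho\ge(\|U\|^2-\|V\|^2)/(\|U\|^2+\|V\|^2)$, so $d(W,W')\le2\|V\|/\|U\|$. For small $\eps$, the event in \eqref{eq:t3} therefore contains the intersection of the independent events $\{\|U\|^2\ge1/(\pi\eps)\}$ and $\{\|V\|^2\le\eps/(4\pi)\}$. Each has probability at least $e^{-(\pi+o(1))/(2\eps)}$.
\end{proof}

\section{Nonsense correlation always occurs}

The result of this section needs only exchangeability of the steps.

\begin{theorem}\label{thm:always}
There is an absolute constant $C$ with the following property. Let $(\xi_1,\dots,\xi_{n-1})$ and $(\xi'_1,\dots,\xi'_{n-1})$ be independent random vectors, each exchangeable and almost surely not the zero vector. If $r\ge0$ and $\delta=r+n^{-1/2}\le1/2$, then
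\[
P(|\rho_n|\le r)\le C\sqrt\delta\,\log^3(1/\delta).
\]
\end{theorem}

\begin{proof}
We may assume that $\delta$ is small, and hence that $n$ is large. Put $m=n-1$ and $L=\log(1/\delta)$. Call an event \emph{negligible} if its probability is at most $C\delta$. An event of probability $Ce^{-cL^2}$ is negligible.

(i) Condition on the unordered steps of both walks. After rescaling, the steps of the first walk are the numbers $\alpha/m+\beta_i$ in uniformly random order, where
\[
\sum\beta_i=0,\qquad \sigma^2:=\sum\beta_i^2,\qquad\alpha^2+\sigma^2=1.
\]
As in \cite{hajek}, we generate the order by the ranks $R_i$ of independent uniform variables $U_1,\dots,U_m$ on $[0,1]$. We then compare the path $x=x_n$ with a version whose jump times are independent:
\[
x=\alpha\ell_n+\sum\beta_i\one_{[R_i/n,1]},\qquad \hat x=\alpha\ell+\sum\beta_i\one_{[U_i,1]}.
\]
Define $y,\hat y,\alpha',\beta'_j,\sigma',U'_j$ in the same way for the second walk.

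(ii) For fixed $v\in\R^m$ and real $\theta$ we claim that
\begin{equation}\label{eq:perm}
E\exp\Big(\theta\sum\beta_iv_{R_i}\Big)\le\exp(\theta^2\sigma^2\|v\|_\infty^2).
\end{equation}
Reveal $R_1,R_2,\dots$ in turn, and let $\bar\beta_i$ be the average of $\beta_{i+1},\dots,\beta_m$. The sum has mean zero. Its $i$th martingale difference is $(\beta_i-\bar\beta_i)v_{R_i}$ plus a predictable term. Helmert's identity $\sum_{i<m}\frac{m-i}{m-i+1}(\beta_i-\bar\beta_i)^2=\sigma^2$ gives $\sum_{i<m}(\beta_i-\bar\beta_i)^2\le2\sigma^2$, and \eqref{eq:perm} follows from Hoeffding's lemma.

Let $T_k=\sum_{R_i\le k}\beta_i$. Then $T_k/(m-k)$ is a martingale. Doob's inequality and \eqref{eq:perm} bound $\max_{k\le\lceil m/2\rceil}|T_k|$ by $\sigma L$ outside a negligible event, and time reversal handles the remaining $k$. Hence, outside a negligible event,
\begin{equation}\label{eq:sup}
\|x-\alpha\ell_n\|_\infty=\|\hat x-\alpha\ell\|_\infty\le\sigma L,\qquad \|x\|_\infty,\|\hat x\|_\infty\le2L,
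\end{equation}
and likewise for $y$ and $\hat y$.

If $\sigma$ and $\sigma'$ are both at most $1/(100L)$, then \eqref{eq:sup} and $\|\ell_n\|^2\ge1/12$ force $|\rho_n|>1/2$, and we are done. By symmetry we may thus assume that $\sigma>1/(100L)$.

(iii) For bounded $g$, the function $w_g(t)=\ip{\one_{[t,1]}}g$ has Lipschitz constant at most $2\|g\|_\infty$, and
\[
\ip{x-\hat x}g=\alpha\ip{\ell_n-\ell}g+\sum\beta_iv_{R_i},\qquad v_k=w_g(k/n)-w_g(U_{(k)}).
\]
The order statistics $U_{(k)}$ are independent of the ranks. By the Dvoretzky--Kiefer--Wolfowitz inequality, $\max_k|U_{(k)}-k/n|\le L/\sqrt n$ outside a negligible event. Taking $g=y$ and applying \eqref{eq:perm} conditionally, we get $|\ip{x-\hat x}y|\le CL^3/\sqrt n$ outside a negligible event. The same argument applies to $\ip{\hat x}{y-\hat y}$. Since $\|x\|\|y\|\le4L^2$ under \eqref{eq:sup},
\[
P(|\rho_n|\le r)\le P(|\ip{\hat x}{\hat y}|\le CL^3\delta)+C\delta.
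\]

(iv) Write $w=w_{\hat y}$, and let $U,V$ be fresh independent uniform variables. Given $\hat y$, the quantity $\ip{\hat x}{\hat y}$ is a constant plus $\sum\beta_iw(U_i)$. By \eqref{eq:rv}, the conditional probability that its modulus is at most $CL^3\delta$ is bounded by $C\mathcal L(w(U),\mu)$, where $\mu=CL^4\delta\ge\delta$. Also
\[
\mathcal L(w(U),\mu)^2\le P(|w(U)-w(V)|\le2\mu\mid\hat y).
\]
By Jensen's inequality, it remains to prove that
\begin{equation}\label{eq:goal}
P(|w(U)-w(V)|\le2\mu)\le C\mu L^2 .
\end{equation}

(v) Fix $0<u<u+\Delta<1$ and put $\kappa=\Delta(1-\Delta)$. Then
\[
w(u)-w(u+\Delta)=\tfrac12\alpha'\Delta(2u+\Delta-1)+Z,\qquad Z=\sum\beta_j'\chi(U_j'),
\]
where $\chi(t)=\ip{\one_{[u,u+\Delta)}}{\one_{[t,1]}}$. The function $\chi$ has three linear pieces, with slopes $\Delta$, $\Delta-1$ and $\Delta$, and $|\chi|\le\kappa$. Thus $\mathcal L(\chi(U),z)\le6z/\kappa$, and \eqref{eq:rv} gives
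\begin{equation}\label{eq:Z}
\mathcal L(Z,2\mu)\le\min\{1,\,C\mu/(\sigma'\kappa)\}.
\end{equation}
Moreover $EZ=0$, so $|Z|\le\sigma'\kappa L$ outside a negligible event, by Hoeffding's inequality. We claim that
\[
\int_0^{1-\Delta}P(|w(u)-w(u+\Delta)|\le2\mu)\,du\le C\mu L/\kappa+C\delta .
\]
If $\sigma'\ge1/2$, this is immediate from \eqref{eq:Z}. Otherwise $|\alpha'|>1/2$. The event in the integrand is then negligible unless $\frac14\Delta|2u+\Delta-1|\le2\mu+\sigma'\kappa L$. This confines $u$ to an interval of length at most $8\mu/\kappa+4\sigma'L$, and multiplying that length by \eqref{eq:Z} proves the claim.

Finally we integrate over $\Delta$, using the trivial bound where $\kappa<\delta$. Since $\int_{\kappa\ge\delta}d\Delta/\kappa\le CL$, we obtain \eqref{eq:goal}.
\end{proof}

\begin{remark}
For random walks with any step laws $F,F'\neq\delta_0$, the theorem applies conditionally on neither path being constant. For fixed laws, the excluded event has exponentially small probability. The regression $t$-ratio is $t_n=\rho_n\sqrt{(n-2)/(1-\rho_n^2)}$, so for every $K$ we have, under this conditioning,
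\[
\sup_{F,F'}P(|t_n|\le K)\le C_K\,n^{-1/4}\log^3n .
\]
The theorem also shows that $\sqrt n/|t_n|$ is uniformly tight. Adding regressors cannot reduce $R^2$ below $\rho_n^2$. The overall $F$-test with any fixed number of further regressors therefore also rejects with probability tending to one.
\end{remark}

\section{When does Yule's law hold?}

\begin{theorem}\label{thm:iff}
Let $F_n$ be arbitrary laws on $\R$, and compute $\rho_n$ from two independent walks with step law $F_n$. Then $\rho_n\Rightarrow\rho$ if and only if there are constants $a_n>0$ such that $S_n/a_n\Rightarrow N(0,1)$.

In particular, for a fixed law $F\ne\delta_0$, we have $\rho_n\Rightarrow\rho$ if and only if $E[\xi^2;|\xi|\le a]$ is slowly varying as $a\to\infty$ and $E\xi=0$.
\end{theorem}

\begin{proof}
We use Skorokhod's theorem \cite[Theorem 16.14]{kall}: if $S_n/a_n\Rightarrow X(1)$ for a L\'evy process $X$, then $S_{\lfloor n\cdot\rfloor}/a_n\Rightarrow X$ in $D[0,1]$. This gives sufficiency at once. The last assertion follows from the first by the classical description of the normal domain of attraction. So suppose that $\rho_n\Rightarrow\rho$.

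(i) Since $\rho$ has no atom at $0$, the probability that $x_n$ is constant tends to $0$. Hence $nP(\xi\ne0)\to\infty$, and we can choose $a_n$ with $nh(a_n)=1$, where $h$ is computed from $F_n$. Rescale so that $a_n=1$, and put
\[
\Lambda_n(du)=n\tau(u)^2F_n(du),\qquad b_n=nE\tau(\xi).
\]
Every subsequence has a further subsequence along which $b_n\to b$ and $\Lambda_n\to\Lambda$ weakly on $[-\infty,\infty]$. We have $\Lambda([-\infty,\infty])+|b|=1$. It suffices to show that $S_n\Rightarrow N(0,1)$ along any such subsequence.

(ii) We first show that $\Lambda$ is concentrated at $0$. Suppose not. After changing the signs of both walks if necessary, there is $u\in(0,1]$ such that, for large $n$,
\[
nP(\xi>u)\ge c,\qquad nP(|\xi|>u)\le u^{-2}.
\]
In this step, constants may depend on $u$ and $\Lambda$. Fix a large integer $N$ and let $n$ be sufficiently large.

Let $A$ be the event that exactly $N$ steps of the first walk exceed $u$ in modulus, and that all of these are positive and occur at times in $[n/3,2n/3]$. Then
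\[
P(A)\ge\binom{\lfloor n/3\rfloor}N\Big(\frac cn\Big)^N\Big(1-\frac1{u^2n}\Big)^n\ge N^{-CN}.
\]
On $A$ write $x_n=J+Z$, where $J$ collects the large steps, and let $\Gamma\ge Nu$ be their sum. The function $J/\Gamma$ increases from $0$ on $[0,1/3)$ to $1$ on $[2/3,1)$, so $\|J/\Gamma\|^2\ge1/6$.

Given the large steps, the others are i.i.d. Their second moment is at most $2/n$, and their mean is at most $2(|b_n|+u^{-2})/n$ in modulus. Hence, conditionally,
\[
E\|Z\|_\infty^2\le C,\qquad E\int_0^1\big(Z(t)-Z(\lfloor Nt\rfloor/N)\big)^2dt\le C/N .
\]
It follows that, with probability at least $P(A)/2$, we have $\|x_n/\Gamma\|\ge1/3$, and $x_n/\Gamma$ lies within $L^2$-distance $CN^{-3/2}$ of a step function that is bounded by $2$ and has at most $2N$ jumps.

Round the jump times of this step function to multiples of $N^{-4}$, and its values to multiples of $N^{-2}$. This moves it by at most $CN^{-3/2}$ and leaves at most $N^{CN}$ possible functions. By the pigeonhole principle and \eqref{eq:d}, one of these functions $f$ satisfies
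\[
P\big(d(x_n,f)\le CN^{-3/2}\big)\ge N^{-CN}.
\]
The second walk is an independent copy of the first, so $P(d(x_n,y_n)\le CN^{-3/2})\ge N^{-CN}$, with a larger $C$. Letting $n\to\infty$, we find that
\[
P\big(d(W,W')\le CN^{-3/2}\big)\ge N^{-CN}.
\]
By \eqref{eq:t2} the left side is at most $\exp(-cN^{3/2})$. This is a contradiction for large $N$.

(iii) So $\Lambda=s^2\delta_0$, with $s^2+|b|=1$. Therefore
\[
n(Ee^{i\theta\xi}-1)=i\theta b_n+\int\frac{e^{i\theta u}-1-i\theta\tau(u)}{\tau(u)^2}\,\Lambda_n(du)\to i\theta b-\tfrac12\theta^2s^2,
\]
and Skorokhod's theorem gives $x_n\Rightarrow X=sW+b\ell$. Thus $\rho$ has the law of the correlation of two independent copies of $X$, and
\[
0=E\rho=\big\|E[X/\|X\|]\big\|^2 .
\]
In particular $E\corr(X,\ell)=0$. This rules out $s=0$. For $s>0$, the function $b\mapsto\corr(sW+b\ell,\ell)$ is almost surely strictly increasing, and it has mean zero at $b=0$. Hence $b=0$ and $s=1$.
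\end{proof}

\begin{remark}
Let $X,X'$ be independent copies of a L\'evy process, and suppose that $\corr(X,X')$ follows Yule's law. Taking $F_n$ to be the law of $X(1/n)$ in Theorem \ref{thm:iff}, we see that $X$ is a constant multiple of a Wiener process.
\end{remark}

\begin{remark}
Step (ii) uses the fact that the two walks have the same law. We do not know whether $\rho_n\Rightarrow\rho$ forces both walks to satisfy the central limit theorem when their step laws differ.
\end{remark}

\section{Examples}

Both examples use the identities $\|\ell\|^2=1/12$, $\ip\ell{\one_{[s,1]}}=s(1-s)/2$ and $\|\one_{[s,1]}\|^2=s(1-s)$.

\subsection{A trend against a rare jump}

Take $\xi_i=1$ and $\xi_i'=B_i-3/(2m)$, where $m=n-1$ and the $B_i$ are independent Bernoulli variables with mean $1/m$. With probability at least $1/e$, exactly one $B_i$ is non-zero. In that case $y_n=\one_{[s,1]}-\frac32\ell_n$, with $s$ uniform on $\{1/n,\dots,m/n\}$, and
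\[
\ip{\ell_n}{y_n}=-\tfrac12(s-\tfrac12)^2+O(1/n),\qquad\|y_n\|^2\ge\tfrac1{16}-O(1/n).
\]
Thus $|\rho_n|\le7(s-\frac12)^2+C/n$, and so $P(|\rho_n|\le r)\ge c\sqrt r$ for $C'/n\le r\le1$. For $r\ge n^{-1/2}$, Theorem \ref{thm:always} is therefore sharp up to its logarithmic factor. In particular, the $t$-test accepts here with probability at least $cn^{-1/4}$.

\subsection{Very heavy tails}\label{ss:heavy}

Let $\xi_i'=\exp(\exp V_i)$, where the $V_i$ are i.i.d.\ with $P(V_i>v)=1/v$ for $v\ge1$. Put $N=2^j$. The probability that two of $V_1,\dots,V_N$ exceed $N^{3/4}$ and differ by at most $1$ is $O(N^{-1/4})$. The probability that none of $V_1,\dots,V_{N/2}$ exceeds $N^{3/4}+1$ is at most $\exp(-cN^{1/4})$. By the Borel--Cantelli lemma, for all large $n$ the largest of $\xi_1',\dots,\xi'_{n-1}$ exceeds each of the others by a factor of at least $n^3$. If $ns_n$ denotes its index, then
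\[
d(y_n,\one_{[s_n,1]})\to0\qquad\text{almost surely.}
\]

If both walks have this step law, then $\rho_n\Rightarrow\sqrt{U(1-V)/(V(1-U))}$, where $U<V$ are two ordered uniform variables. This limit is positive and has second moment $\pi^2/3-3\approx0.290$, compared with $0.240522$ for Yule's law \cite{esw}.

If instead $\xi_i=1$, then $\rho_n=\sqrt{3s_n(1-s_n)}+o(1)$. Hence $\limsup|\rho_n|\le\sqrt3/2$ almost surely.

\section{Asymptotics of $\rho_n$ along one pair of paths}

We now fix the two walks and let $n$ grow. We first show that near-perfect correlation occurs, at some time close to any given scale, with at least the Wiener probability on the logarithmic scale.

\begin{proposition}\label{prop:key}
For each $\gamma>\pi$ there is $L_0$ with the following property. Let both walks have step law $F\ne\delta_0$, let $L\ge L_0$, and suppose that $h=h(a)\le L^{-10}$. Then there is an integer $m$ with $L^{-5}\le mh\le L^{15}$ such that
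\[
P\big(d(x_m,y_m)\le\gamma/L,\ \|x_m\|\ge a/4,\ \|y_m\|\ge a/4\big)\ge e^{-L}.
\]
\end{proposition}

\begin{proof}
Rescale so that $a=1$. All constants below are absolute. There are three cases, and in each we use Lemma \ref{lem:trunc}.

(i) \emph{One jump:} $p>L^{-15}h$. By symmetry we may assume that $P(\xi>1)\ge p/2$. Take $m=\lceil L^{-4}/h\rceil\ge L^6$. Consider the event that exactly one step of $x_m$ exceeds $1$ in modulus, that this step $\Gamma$ is positive, and that its index $i$ satisfies $|i/m-1/2|\le L^{-4}$. Its probability is at least $mL^{-4}(p/2)(1-mp)\ge L^{-23}/4$.

Given this event, Kolmogorov's inequality shows that the partial sums of the other steps are bounded by $CL^{-2}$ with probability at least $1/2$. Then $\|x_m/\Gamma-\one_{[1/2,1]}\|\le CL^{-2}$. This happens for both walks with probability at least $cL^{-46}$, which is more than we need.

In the other two cases $p\le L^{-15}h$, and we shall have $mh\le2L^{14}$. With probability at least $1/2$, no step of either walk then exceeds $1$ in modulus. We condition on this, so that the steps are copies of $\xi^\circ$.

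(ii) \emph{A straight line:} $p\le L^{-15}h$ and $M>L^{-5}h$. Take $m=\lceil L^{14}/h\rceil$ and $D=mE\xi^\circ$, so that $|D|\ge L^9/2$. With probability at least $1/2$, both paths are uniformly within $CL^7$ of $D\ell$. In that case $d(x_m,y_m)\le CL^{-2}$ and both norms are large.

(iii) \emph{A Wiener path:} $p\le L^{-15}h$ and $M\le L^{-5}h$. Take $m=\lceil L^6/h\rceil\ge L^{16}$. Now $m|E\xi^\circ|\le8L$ and $\operatorname{Var}\xi^\circ\in[h/2,2h]$. Hence $B=(m\operatorname{Var}\xi^\circ)^{1/2}$ lies in $[L^3/2,2L^3]$. Apply \eqref{eq:sakh} with $z=CL$, and note that
\[
P\Big(\sup_{t\le1}|W(t)-W(\lfloor mt\rfloor/m)|>L^{-2}\Big)\le4me^{-m/(2L^4)}\le e^{-2L}.
\]
We obtain independent Wiener processes $W,W'$ such that
\[
\|x_m/B-W\|_\infty+\|y_m/B-W'\|_\infty\le CL^{-2}
\]
outside an event of probability $4e^{-2L}$. Fix $\gamma'\in(\pi,\gamma)$ and apply \eqref{eq:t3} with $\eps=\gamma'/L$. By \eqref{eq:d}, the probability that we seek is at least
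\[
\tfrac12\big(e^{-(\pi/\gamma'+o(1))L}-4e^{-2L}\big)\ge e^{-L}.\qedhere
\]
\end{proof}

The next lemma decouples distant scales. In it the step laws may differ, and $h'$ is the function $h$ for the second walk.

\begin{lemma}\label{lem:bc}
Let $m_k$ be increasing integers, and let $a_k,a'_k>0$ satisfy $\sum_km_{k-1}(h(a_k)+h'(a'_k))<\infty$. Let $\mathcal A_k$ be Borel sets of pairs $(f,g)$ with $\|f\|\ge a_k/4$ and $\|g\|\ge a_k'/4$, and suppose that $\sum_kP((x_{m_k},y_{m_k})\in\mathcal A_k)=\infty$. Then almost surely, for infinitely many $k$, there is $(f,g)\in\mathcal A_k$ with
\[
d(x_{m_k},f)+d(y_{m_k},g)\le64\sqrt{m_{k-1}/m_k}.
\]
\end{lemma}

\begin{proof}
Form $(f_k,g_k)$ from $(x_{m_k},y_{m_k})$ by replacing the steps of index less than $m_{k-1}$ with fresh independent copies, drawn anew for each $k$. These pairs are independent, so $(f_k,g_k)\in\mathcal A_k$ infinitely often.

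By Lemma \ref{lem:trunc} and the Borel--Cantelli lemma, for all large $k$ the partial sums of both the replaced and the fresh steps of the first walk are at most $a_k$ in modulus. Then $x_{m_k}-f_k$ is constant on $[m_{k-1}/m_k,1)$, and it is within $4a_k$ of that constant elsewhere. Hence $\|x_{m_k}-f_k\|\le4a_k\sqrt{m_{k-1}/m_k}$. The same holds for the second walk, and \eqref{eq:d} completes the proof.
\end{proof}

\begin{theorem}\label{thm:lil}
Let both walks have step law $F\neq\delta_0$. Then
\[
\liminf_{n\to\infty}\,(\log\log n)^2(1-\rho_n)\le\frac{\pi^2}2\qquad\text{almost surely.}
\]
If $E\xi=0$ and $E\xi^2<\infty$, then equality holds, and it also holds with $|\rho_n|$ in place of $\rho_n$.
\end{theorem}

\begin{proof}
(i) Fix $\gamma>\pi$. For large $k$, choose $a_k$ with $h(a_k)=k^{-3k}$, and let $m_k$ be given by Proposition \ref{prop:key} with $L=\log k$. Then $m_{k-1}h(a_k)$ and $m_{k-1}/m_k$ are both at most $k^{-3}\log^{20}k$, and $\log\log m_k\sim\log k$. The events in the proposition have probabilities at least $1/k$. Lemma \ref{lem:bc} therefore gives
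\[
d(x_{m_k},y_{m_k})\le\frac{\gamma+o(1)}{\log\log m_k}\qquad\text{infinitely often.}
\]
Since $1-\rho_n=d(x_n,y_n)^2/2$, the first assertion follows on letting $\gamma\downarrow\pi$.

(ii) Now let $E\xi=0$ and $E\xi^2=1$; constants may depend on $F$ and on the number $\gamma$ chosen below. For a planar path $\mathbf x$ with average $\bar{\mathbf x}_t$ over $[0,t]$, let $\lambda_1(t)\ge\lambda_2(t)$ be the square roots of the eigenvalues of
\[
Y(t)=\int_0^t(\mathbf x(u)-\bar{\mathbf x}_t)(\mathbf x(u)-\bar{\mathbf x}_t)^\top du .
\]
We take $\mathbf x(u)=(S_{\lfloor u\rfloor},S'_{\lfloor u\rfloor})$. Put $N=2^j$ and $L=\log j$, and fix $0<\gamma<\pi/2$. Let $B_j$ be the event that $\lambda_2(n)\le\gamma\lambda_1(n)/L$ for some $n\in(N/2,N]$. By \eqref{eq:ecc}, it suffices to show that almost surely only finitely many $B_j$ occur.

We have $\lambda_2(t)^2=\min\int_0^t(v\cdot\mathbf x(u)-z)^2du$, the minimum being over unit vectors $v$ and real $z$. So $\lambda_2^2$ is superadditive over disjoint time blocks. Place $K=\lceil2L\rceil$ disjoint blocks of length $l=\lfloor N/(2K)\rfloor$ in $[0,N/2)$. Their values of $\lambda_2$ are i.i.d. By Donsker's theorem, for a suitable $c>0$ and large $j$, each is at least $cl$ with probability at least $0.99$. The chance that half or more of the blocks fail is at most $2^K(0.01)^{K/2}\le j^{-2}$. Hence, almost surely for all large $j$,
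\begin{equation}\label{eq:low}
\lambda_2(n)\ge cN/\sqrt L\qquad\text{for all }n\in(N/2,N].
\end{equation}
Together with \eqref{eq:low}, the event $B_j$ forces $\lambda_1(n)\ge cN\sqrt L$. It therefore forces the event
\[
H_j=\Big\{\max_{u\le N}|\mathbf x(u)|\ge c\sqrt{NL}\Big\}.
\]

(iii) We next show that large steps play no part in $H_j$. Put
\[
a_j=\sqrt N/L^3,\qquad\theta_j=\sqrt N\,E[|\xi|;|\xi|>a_j].
\]
The sequence $a_j$ eventually grows geometrically, so
\[
\sum_j\theta_jL^{-3}=E\Big[|\xi|\sum_ja_j\one\{a_j<|\xi|\}\Big]\le CE\xi^2<\infty .
\]
Let $T_j$ be the event that none of the first $N$ steps of either walk exceeds $\sqrt N$ in modulus. Let $G_j$ be the event that one of these steps exceeds $a_j$ in modulus. Finite variance gives $\sum_jP(T_j^c)<\infty$.

The variables $\xi\one\{|\xi|\le\sqrt N\}$ have variance at most $1$ and mean at most $N^{-1/2}$ in modulus. Bernstein's maximal inequality thus gives $P(H_j\cap T_j)\le Ce^{-c\sqrt L}$. The same bound holds conditionally on any one step, because on $T_j$ that step moves the path by at most $\sqrt N$. Since $NP(|\xi|>a_j)\le\theta_jL^3$, we obtain
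\[
P(H_j\cap T_j\cap G_j)\le C\theta_jL^3e^{-c\sqrt L}.
\]
If $\theta_j>L^{-2}$, we also have $P(H_j\cap T_j)\le C\theta_jL^2e^{-c\sqrt L}$. Both bounds are summable in $j$. It therefore remains to sum, over those $j$ with $\theta_j\le L^{-2}$, the probability that $B_j$, $G_j^c$ and \eqref{eq:low} all hold.

(iv) For such $j$, on $G_j^c$ the walks agree up to time $N$ with the walks whose steps are $\xi_i\one\{|\xi_i|\le a_j\}$ and $\xi_i'\one\{|\xi'_i|\le a_j\}$. The truncated steps have variance $s_j^2\to1$, and their partial sums have means at most $\sqrt NL^{-2}$ in modulus. By \eqref{eq:sakh} with $a=a_j$ and $z=CL$, and standard Gaussian bounds, we can couple the truncated path with a planar Wiener process $\mathbf W$ as follows. Outside an event of probability $Cj^{-2}$, the truncated path stays within $C\sqrt NL^{-2}$ of $s_j\mathbf W$ on $[0,N]$, and $|\mathbf W|\le L\sqrt N$ there.

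Replacing the truncated path by $s_j\mathbf W$ changes each $\lambda_i(n)$ by at most $CNL^{-2}$. Now replace $n$ by the next multiple $t$ of $N/\lceil L^4\rceil$. Since $\dot Y(t)=(\mathbf x(t)-\bar{\mathbf x}_t)(\mathbf x(t)-\bar{\mathbf x}_t)^\top$, this changes each $\lambda_i^2$ by at most $CN^2L^{-2}$. Under \eqref{eq:low}, both are relative errors of size $o(1)$.

Fix $\gamma'\in(\gamma,\pi/2)$. For large $j$, we conclude that $\mathbf W$ satisfies $\lambda_2(t)\le\gamma'\lambda_1(t)/L$ at one of $\lceil L^4\rceil$ deterministic times. By Brownian scaling and \eqref{eq:t1}, this has probability at most
\[
\lceil L^4\rceil\,j^{-\pi/(2\gamma')+o(1)},
\]
which is summable.
\end{proof}

Section \ref{ss:heavy} shows that $|\rho_n|$ need not approach $1$ when the step laws differ. That example is the worst possible.

\begin{theorem}\label{thm:two}
For any two step laws $F,F'\ne\delta_0$,
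\[
\limsup_{n\to\infty}|\rho_n|\ge\frac{\sqrt3}2\qquad\text{almost surely,}
\]
and there are laws for which equality holds.
\end{theorem}

\begin{proof}
Any two members of $\mathcal E=\{\pm\ell,\pm\one_{[1/2,1]}\}$ have correlation at least $\sqrt3/2$ in modulus. Fix $\eps>0$, and for large $n$ choose $a_n$ with $nh(a_n)=1$. We claim that
\begin{equation}\label{eq:E}
\liminf_{n\to\infty}P\Big(\|x_n\|\ge a_n/4,\ \min_{f\in\mathcal E}d(x_n,f)\le\eps\Big)>0 .
\end{equation}
Take a subsequence attaining the lower limit, along which the pair $(\Lambda_n,b_n)$ built from the law of $\xi/a_n$ converges, as in the proof of Theorem \ref{thm:iff}.

Suppose first that $\Lambda$ is not concentrated at $0$. Repeat the construction of the event $A$ in step (ii) of that proof, with the $N$ large steps now confined to times within $n/N$ of $n/2$. For fixed $N$, this event has probability bounded away from zero. Given it, $x_n/\Gamma$ is within $CN^{-1/2}$ of $\one_{[1/2,1]}$ with probability at least $1/2$, where $\Gamma$ is the sum of the large steps and $|\Gamma|\ge Nua_n$. Taking $N$ large proves \eqref{eq:E}.

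Otherwise $x_n/a_n\Rightarrow sW+b\ell$, with $s^2+|b|=1$. If $s=0$, the limit is $\pm\ell$. If $s>0$, it lies in any given neighbourhood of $\ell$ with positive probability. Since $\|\ell\|>1/4$, \eqref{eq:E} follows in this case too.

The same argument applies to the second walk, with its own scales. Apply Lemma \ref{lem:bc} with $m_k=k^{3k}$ and the scales belonging to $n=m_k$. Almost surely, for infinitely many $n$, both $x_n$ and $y_n$ are within $d$-distance $2\eps$ of $\mathcal E$. For these $n$ we have $|\rho_n|\ge\sqrt3/2-4\eps$. Letting $\eps\downarrow0$ proves the inequality. Equality holds for the pair of laws at the end of Section \ref{ss:heavy}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ad} T.~W. Anderson and D.~A. Darling. Asymptotic theory of certain ``goodness of fit'' criteria based on stochastic processes. \emph{Ann. Math. Statist.}, 23:193--212, 1952.

\bibitem{em} U. Einmahl and D.~M. Mason. A universal Chung-type law of the iterated logarithm. \emph{Ann. Probab.}, 22:1803--1825, 1994.

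\bibitem{entorf} H. Entorf. Random walks with drifts: nonsense regression and spurious fixed-effect estimation. \emph{J. Econometrics}, 80:287--296, 1997.

\bibitem{ehv} P.~A. Ernst, D. Huang, and F.~G. Viens. Yule's ``nonsense correlation'' for Gaussian random walks. \emph{Stochastic Process. Appl.}, 162:423--455, 2023.

\bibitem{erz} P.~A. Ernst, L.~C.~G. Rogers, and Q. Zhou. Yule's ``nonsense correlation'' solved: Part II. arXiv:1909.02546. Published as: Yule's ``nonsense correlation'': moments and density, \emph{Bernoulli}, 31, 2025.

\bibitem{esw} P.~A. Ernst, L.~A. Shepp, and A.~J. Wyner. Yule's ``nonsense correlation'' solved! \emph{Ann. Statist.}, 45:1789--1809, 2017.

\bibitem{ggm} E. Gin\'e, F. G\"otze, and D.~M. Mason. When is the Student $t$-statistic asymptotically standard normal? \emph{Ann. Probab.}, 25:1514--1531, 1997.

\bibitem{gn} C.~W.~J. Granger and P. Newbold. Spurious regressions in econometrics. \emph{J. Econometrics}, 2:111--120, 1974.

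\bibitem{hajek} J. H\'ajek. Some extensions of the Wald--Wolfowitz--Noether theorem. \emph{Ann. Math. Statist.}, 32:506--523, 1961.

\bibitem{kall} O. Kallenberg. \emph{Foundations of Modern Probability}. Springer, second edition, 2002.

\bibitem{mason} D.~M. Mason. The asymptotic distribution of self-normalized triangular arrays. \emph{J. Theoret. Probab.}, 18:853--870, 2005.

\bibitem{phillips} P.~C.~B. Phillips. Understanding spurious regressions in econometrics. \emph{J. Econometrics}, 33:311--340, 1986.

\bibitem{pillai} U. Pillai. Exact laws of Yule's nonsense correlation for two and three random walks. arXiv:2612.27038, 2026.

\bibitem{pruitt} W.~E. Pruitt. The growth of random walks and L\'evy processes. \emph{Ann. Probab.}, 9:948--956, 1981.

\bibitem{rv} M. Rudelson and R. Vershynin. Small ball probabilities for linear images of high-dimensional distributions. \emph{Int. Math. Res. Not.}, 2015(19):9594--9617, 2015.

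\bibitem{sakh} A.~I. Sakhanenko. Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed (in Russian). \emph{Trudy Inst. Mat. (Novosibirsk)}, 3:4--49, 1984.

\bibitem{tsay} W.-J. Tsay. Spurious regression between I(1) processes with infinite variance errors. \emph{Econometric Theory}, 15:622--628, 1999.

\bibitem{xz} Z. Xie and L. Zhu. Nonsense rank correlations between independent random walks. arXiv:2611.20572, 2026.

\bibitem{yule} G.~U. Yule. Why do we sometimes get nonsense-correlations between time-series? \emph{J. Roy. Statist. Soc.}, 89:1--63, 1926.

\bibitem{zaitsev} A.~Yu. Zaitsev. Estimates for the strong approximation in multidimensional central limit theorem. arXiv:math/0304373, 2003.

\bibitem{zx} L. Zhu and Z. Xie. Nonsense nonlinear correlations between independent random walks. arXiv:2611.16614, 2026.

\end{thebibliography}
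\end{document}
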